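\documentclass{amsart}

\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{mathrsfs}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}
\newtheorem{Corollary}{Corollary}
\newtheorem{Proposition}{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\diff}{\mathop{}\mathopen{}\mathrm{d}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\calC}{\mathscr{C}}
\newcommand{\calL}{\mathscr{L}}
\newcommand{\niceBV}{\mathcal{BV}}
\newcommand{\bomega}{\boldsymbol{\omega}}
\newcommand{\symdif}{\mathbin{\triangle}}
\DeclareMathOperator{\sch}{sch}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\isop}{isop}
\DeclareMathOperator{\diver}{div}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\subset}{\subseteq}

\title[A direct construction of the Young integral]{A direct construction of the Young integral with respect to H\"older charges}
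\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  We give a short proof of Bouafia's theorem that a $\beta$-H\"older
  function $f$ on $[0,1]^d$ can be integrated against a
  $\gamma$-H\"older charge $\bomega$, over any set $B$ of finite
  perimeter, when $\beta + d\gamma > d$. The integral is defined by
  \[
  \int_B f \, \bomega = \lim_{n \to \infty} \sum_{K}
  \frac{\bomega(K)}{|K|} \int_{B \cap K} f,
  \]
  where $K$ runs over the dyadic cubes of side $2^{-n}$. One
  telescoping estimate yields existence, uniqueness, continuity and
  the Young--Loeve inequality. No basis of the space of charges,
  sewing lemma or extension theorem is needed.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A classical theorem of L.~C.~Young \cite{Youn} gives a meaning to
$\int_0^1 f \diff g$ for H\"older functions whose exponents add up to
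more than $1$. R.~Z\"ust \cite{Zust} did the same for
\[
\int_{[0,1]^d} f \diff g_1 \wedge \cdots \wedge \diff g_d
\]
when the $d+1$ exponents add up to more than $d$. Both are special
cases of a theorem of Ph.~Bouafia \cite[Theorems~4 and~5]{Boua}, in
which the integrator is a H\"older charge. The purpose of this paper
is to prove that theorem in full, starting from the definitions.

\subsection{H\"older charges and the Young integral}
A charge is an additive and suitably continuous function of the
subsets of $[0,1]^d$ with finite perimeter. It is $\gamma$-H\"older
if its value on a dyadic cube $K$ is $O(|K|^\gamma)$. For $\beta +
d\gamma > d$, Bouafia's theorem associates to a $\beta$-H\"older
function $f$ and a $\gamma$-H\"older charge $\bomega$ a new
$\gamma$-H\"older charge $B \mapsto \int_B f \, \bomega$. This
operation is characterized by a continuity property and by its
agreement with the Lebesgue integral. The precise statement is
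Theorem~\ref{thm:young} below.

Two constructions are given in \cite{Boua}. The first expands
$\bomega$ in the Faber--Schauder basis of Bouafia and De~Pauw
\cite{BouaDePa}, and the second uses a sewing lemma. Both produce the
integral on dyadic cubes, and then reach sets of finite perimeter
through an extension lemma \cite[Lemma~1]{Boua}. Bouafia points out
that a proof of this lemma avoiding the basis is lacking, and the
sewing construction in the 2026 survey \cite[Lemma~3.14]{BouaSurvey}
still depends on the basis. Bounds on general sets require a further
decomposition of the charge and a rescaling argument
\cite[Theorems~3 and~6]{Boua}.

Other approaches have been developed for more general purposes. An
exterior product of charges of any codimension is built in
\cite{BouaExt} from a Littlewood--Paley decomposition and
paraproducts; see also \cite{BouaFrac}. Sewing on simplices is used
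in \cite{AlbeStepTrev, ChanSing}. T.~Jaffard \cite{Jaff} starts from
Z\"ust's integral and extends it to rough domains by wavelets and
Besov duality.

\subsection{A direct construction}
Spread the mass $\bomega(K)$ uniformly over each dyadic cube $K$ of
side $2^{-n}$, and call $w_n$ the resulting density. Put $s =
d(1-\gamma)$, so that Young's condition reads $s < \beta$. The
difference $w_{n+1} - w_n$ has size $O(2^{ns})$ and mean zero on each
of these cubes. On the other hand, $f \ind_B$ lies within
$O(2^{-n\beta})$, in $L^1$, of a function that is constant on each of
them. Therefore
\[
\int_B f w_{n+1} - \int_B f w_n = O\big(2^{-n(\beta - s)}\big).
\]
This defines the integral on all sets of finite perimeter at once, so
there is nothing left to extend. The limit is a charge because the
convergence is uniform on sets of bounded perimeter. The bounds on
the integral come from stopping at the scale $2^{-n} \simeq |B| /
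\|B\|$, where $\|B\|$ is the perimeter. The extension lemma becomes a
by-product: it is the case $f = 1$.

The ingredients have antecedents. The $w_n$ are the partial sums of
the Haar expansion used in \cite[Corollary~3]{Boua}. For $B =
[0,1]^d$, our telescoping series is Bouafia's series grouped by
generations, which has a one-dimensional precursor in
\cite{CiesKerkRoyn}. Balancing $L^1$ approximation against $L^\infty$
growth is the usual mechanism of Besov duality. It underlies
\cite[Section~7]{Boua}, which draws on
\cite[Appendix~A]{BourBrezMiro}, as well as
\cite{Jaff}. Lemma~\ref{lemma:dyadic} is a quantitative form of the
classical approximation of $BV$-sets by dyadic figures, see
\cite{Pfef}. Our contribution is the observation that applying this
mechanism to $f \ind_B$ from the outset removes the need for any
prior theory of H\"older charges.

\subsection{H\"older differential forms}
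The proof of the main theorem occupies Sections~\ref{sec:prelim}
to~\ref{sec:young}. To recover Z\"ust's integral, one must also know
that $\diff g_1 \wedge \cdots \wedge \diff g_d$ is a H\"older charge
\cite[Theorem~9]{Boua}. We prove this in Section~\ref{sec:forms},
replacing the induction on the dimension in \cite{Zust, Boua} by the
method that H.~Brezis and H.-M.~Nguyen \cite{BrezNguy} used for
distributional Jacobians. The results of \cite[Section~7]{Boua} on
fractional Sobolev spaces are neither used nor reproved here.

\section{Preliminaries and Notations}
\label{sec:prelim}

\subsection{General notations}
Let $d \geq 1$ and $Q = [0,1]^d$. We write $|B|$ for the Lebesgue
measure of $B$, $\ind_B$ for its indicator function, and $e_1, \dots,
e_d$ for the standard basis of $\R^d$. The set $\calC_n$ consists of
the $2^{nd}$ closed dyadic cubes of side $2^{-n}$ in $Q$, said to be
of \emph{generation} $n \geq 0$. The space $C^\beta(Q)$ consists of
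the functions $f \colon Q \to \R$ such that
\[
\Lip^\beta(f) = \sup_{x \neq y} \frac{|f(x) - f(y)|}{|x-y|^\beta} < \infty,
\]
and we set $\|f\|_{C^\beta} = \|f\|_\infty + \Lip^\beta(f)$. Constants
$C$ depend only on $d$ and on the H\"older exponents.

\subsection{$BV$-sets}
The \emph{perimeter} of a measurable set $B \subset Q$ is
\[
\|B\| = \sup \left\{ \int_B \diver v : v \in C^1_c(\R^d; \R^d), \
\|v\|_\infty \leq 1 \right\},
\]
and $\niceBV(Q)$ is the algebra of those $B$ with $\|B\| < \infty$,
called \emph{$BV$-sets}. Using a cutoff, we see that
\begin{equation}
  \label{eq:div}
  \left| \int_B \diver v \right| \leq \|v\|_\infty \|B\|
\end{equation}
for every bounded $C^1$ field $v$ on $\R^d$. Let $h \in \R^d$ and
$\varphi \in C^1_c(\R^d)$ with $|\varphi| \leq 1$. The field $v(x) = h
\int_0^1 \varphi(x + th) \diff t$ has divergence $\varphi(x+h) -
\varphi(x)$, so $\int \varphi \, (\ind_{B+h} - \ind_B) \leq |h| \,
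\|B\|$. The supremum over $\varphi$ gives the familiar inequality
\begin{equation}
  \label{eq:transl}
  |B \symdif (B + h)| \leq |h| \, \|B\|.
\end{equation}
For $h = \min(1, \diam B) \, e_1$, the sets $B$ and $B + h$ meet in a
null set, whence
\begin{equation}
  \label{eq:ratio}
  |B| \leq \min(1, \diam B) \, \|B\|.
\end{equation}

\begin{Lemma}
  \label{lemma:dyadic}
  Let $B \in \niceBV(Q)$, and let $B_n$ be the union of the cubes $K
  \in \calC_n$ such that $|K \cap B| > |K|/2$. Then
  \[
  |B \symdif B_n| \leq C 2^{-n} \|B\| \qquad \text{and} \qquad
  \|B_n\| \leq C \|B\|.
  \]
\end{Lemma}

\begin{proof}
  Put $\ell = 2^{-n}$. For $K \in \calC_n$, the measure of $K \cap (B
  \symdif B_n)$ is the smaller of $|K \cap B|$ and $|K \setminus B|$,
  so it is at most
  \[
  \frac{2 \, |K \cap B| \, |K \setminus B|}{|K|} = \frac{1}{\ell^d}
  \int_K \int_K |\ind_B(x) - \ind_B(y)| \diff x \diff y.
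  \]
  Summing over $K$, setting $h = x - y$ and using~\eqref{eq:transl},
  we get
  \[
  |B \symdif B_n| \leq \frac{1}{\ell^d} \int_{[-\ell, \ell]^d} |B
  \symdif (B+h)| \diff h \leq 2^d \sqrt{d} \, \ell \, \|B\|.
  \]
  The boundary of $B_n$ consists of faces of area $\ell^{d-1}$. Those
  normal to $e_i$ correspond one-to-one to the grid cubes that make
  up $B_n \symdif (B_n + \ell e_i)$. By~\eqref{eq:transl} again,
  \[
  \|B_n\| = \frac{1}{\ell} \sum_{i=1}^d |B_n \symdif (B_n + \ell e_i)|
  \leq \frac{d}{\ell} \big( \ell \, \|B\| + 2 \, |B \symdif B_n| \big)
  \leq C \|B\|. \qedhere
  \]
\end{proof}

\subsection{Charges}
A function $\bomega \colon \niceBV(Q) \to \R$ is a \emph{charge} if
it is additive on pairs of sets with null intersection, and if
$\bomega(A_k) \to \bomega(A)$ whenever $|A_k \symdif A| \to 0$ and
$\sup_k \|A_k\| < \infty$. Each $g \in L^1(Q)$ defines a charge $g
\diff \calL \colon B \mapsto \int_B g$. By Lemma~\ref{lemma:dyadic},
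\emph{two charges that agree on dyadic cubes are equal}.

\subsection{Strong charges}
For any function $\bomega \colon \niceBV(Q) \to \R$, let
\[
\|\bomega\| = \inf \big\{ c \geq 0 : |\bomega(B)| \leq c \, \|B\|
\text{ for all } B \in \niceBV(Q) \big\} \in [0, \infty].
\]
We call $\bomega$ a \emph{strong charge} if $\|\bomega - g_n \diff
\calL\| \to 0$ for some sequence $(g_n)$ in $L^\infty(Q)$. It is then
a charge, being a limit of charges that is uniform on sets of bounded
perimeter. Strong charges form a normed space $\sch(Q)$.

This is the same normed space as in \cite{Boua}. There, one takes the
closure of the functionals $T_g \colon u \mapsto \int gu$ in the dual
of the space of $BV$ functions vanishing outside $Q$, normed by the
total variation $\mathbf{V} u$, and evaluates on indicator functions.
Here $g$ ranges over $L^d(Q)$ or, by density, over $L^\infty(Q)$.
Fubini's theorem and the coarea formula \cite[Section~5.5]{EvanGari}
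give
\begin{gather*}
  \int gu = \int_0^\infty \bigg( \int_{\{u > t\}} g - \int_{\{u < -t\}}
  g \bigg) \diff t, \\
  \mathbf{V} u = \int_0^\infty \big( \|\{u > t\}\| + \|\{u < -t\}\|
  \big) \diff t.
\end{gather*}
Hence $\|T_g\| = \|g \diff \calL\|$, and evaluation on indicator
functions is an isometry of one closure onto the other. This remark
serves only to match the two terminologies.

\section{H\"older Charges on $[0,1]^d$}
\label{sec:holder}

\subsection{Definition}
Fix $\gamma$ with $(d-1)/d < \gamma < 1$, and set
\[
s = d(1 - \gamma) \in (0,1).
\]
For a real function $\bomega$ defined at least on dyadic cubes, let
\[
\|\bomega\|_\gamma = \sup \left\{ \frac{|\bomega(K)|}{|K|^\gamma} : K
\text{ a dyadic cube} \right\}.
\]
The charges with $\|\bomega\|_\gamma < \infty$ are called
\emph{$\gamma$-H\"older}, and form the space $\sch^\gamma(Q)$. They
are not assumed to be strong; this will be proved. By H\"older's
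inequality, $g \diff \calL \in \sch^\gamma(Q)$ for all $g \in
L^{1/(1-\gamma)}(Q)$.

\subsection{Dyadic densities}
\label{e:densities}
Suppose only that $\bomega$ is defined on dyadic cubes, that
$\|\bomega\|_\gamma < \infty$, and that its value on each cube is the
sum of its values on the $2^d$ children of that cube. Its
\emph{dyadic densities} are the elements of $L^\infty(Q)$ given by
\[
w_n = \sum_{K \in \calC_n} \frac{\bomega(K)}{|K|} \ind_K.
\]
Since $|K|^\gamma = 2^{ns} |K|$ for $K \in \calC_n$, we have
\begin{gather}
  \|w_n\|_\infty \leq 2^{ns} \|\bomega\|_\gamma, \label{eq:size} \\
  \int_K w_n = \bomega(K) \quad \text{if $K$ has generation at most $n$.}
  \label{eq:mean}
\end{gather}
Using~\eqref{eq:mean} for generations up to $n$ and~\eqref{eq:size}
for the later ones, we also get
\begin{equation}
  \label{eq:bounded}
  \|w_n \diff \calL\|_\gamma \leq \|\bomega\|_\gamma.
\end{equation}

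\section{The Young Integral}
\label{sec:young}

In this section, $\beta, \gamma \in (0,1)$ satisfy $\beta + d\gamma >
d$, so that $0 < s < \beta < 1$.

\subsection{Integration over a $BV$-set}
Everything follows from the next estimate.

\begin{Proposition}
  \label{prop:main}
  Let $\bomega$ be as in~\ref{e:densities} and $f \in
  C^\beta(Q)$. For every $B \in \niceBV(Q)$, the limit
  \begin{equation}
    \label{eq:def}
    (f \cdot \bomega)(B) = \int_B f \, \bomega := \lim_{n \to \infty}
    \int_B f w_n
  \end{equation}
  exists. Writing $M = \sup_B |f|$ and $L = \Lip^\beta(f)$, we have,
  for all $n \geq 0$,
  \begin{gather}
    \left| \int_B f \, \bomega - \int_B f w_n \right| \leq C
    \|\bomega\|_\gamma \, 2^{ns} \big( L \, 2^{-n\beta} |B| + M \,
    2^{-n} \|B\| \big), \label{eq:rate} \\
    \left| \int_B f \, \bomega \right| \leq C \|\bomega\|_\gamma \big(
    M + L (\diam B)^\beta \big) \|B\|^s |B|^{1-s}. \label{eq:bound}
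  \end{gather}
\end{Proposition}

\begin{proof}
  We may assume $|B| > 0$. In each cube $K \in \calC_n$ of the set
  $B_n$ of Lemma~\ref{lemma:dyadic}, pick a point $x_K \in K \cap B$,
  and let $u_n = \sum_{K \subset B_n} f(x_K) \ind_K$. Almost
  everywhere, $|f \ind_B - u_n|$ is at most $L (\sqrt{d} \,
  2^{-n})^\beta$ on $B \cap B_n$, at most $M$ on $B \symdif B_n$, and
  zero elsewhere. Thus
  \[
  \|f \ind_B - u_n\|_{L^1} \leq C \big( L \, 2^{-n\beta} |B| + M \,
  2^{-n} \|B\| \big).
  \]
  By~\eqref{eq:mean}, $\int u_n (w_{n+1} - w_n) = 0$. Hence,
  by~\eqref{eq:size},
  \begin{align*}
    \left| \int_B f w_{n+1} - \int_B f w_n \right| & = \left| \int (f
    \ind_B - u_n)(w_{n+1} - w_n) \right| \\ & \leq C
    \|\bomega\|_\gamma \, 2^{ns} \big( L \, 2^{-n\beta} |B| + M \,
    2^{-n} \|B\| \big).
  \end{align*}
  As $s < \beta < 1$, both terms decay geometrically. This proves the
  existence of the limit and~\eqref{eq:rate}.

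  By~\eqref{eq:ratio}, we can choose $n \geq 0$ with $2^{-n} \leq
  |B|/\|B\| < 2^{1-n}$, and then $2^{-n} \leq \diam B$. Adding the
  trivial bound $|\int_B f w_n| \leq \|\bomega\|_\gamma 2^{ns} M |B|$
  to~\eqref{eq:rate} gives
  \[
  \left| \int_B f \, \bomega \right| \leq C \|\bomega\|_\gamma \,
  2^{ns} |B| \, \big( M + L (\diam B)^\beta \big).
  \]
  Since $2^n < 2 \|B\| / |B|$, this proves~\eqref{eq:bound}.
\end{proof}

\subsection{The definite and indefinite integrals}
We can now prove \cite[Theorems~4 and~5]{Boua}.

\begin{Theorem}[Bouafia]
  \label{thm:young}
  Formula~\eqref{eq:def} defines a bilinear map
  \[
  C^\beta(Q) \times \sch^\gamma(Q) \to \sch^\gamma(Q), \qquad (f,
  \bomega) \mapsto f \cdot \bomega,
  \]
  and it is the only map with the following two properties.
  \begin{itemize}
  \item[(A)] $f \cdot (g \diff \calL) = fg \diff \calL$ whenever $g
    \in L^{1/(1-\gamma)}(Q)$.
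  \item[(B)] Suppose that $f_p \to f$ uniformly, that $\|\bomega_p -
    \bomega\| \to 0$, and that $\Lip^\beta(f_p)$ and
    $\|\bomega_p\|_\gamma$ stay bounded. Then $\|f_p \cdot \bomega_p -
    f \cdot \bomega\| \to 0$.
  \end{itemize}
  Every cube $K \subset Q$ satisfies
  \begin{equation}
    \label{eq:cube}
    |(f \cdot \bomega)(K)| \leq C \Big( \sup_K |f| + |K|^{\beta/d}
    \Lip^\beta(f) \Big) \|\bomega\|_\gamma |K|^\gamma,
  \end{equation}
  and consequently
  \[
  \left| \int_Q f \, \bomega \right| \leq \|f \cdot \bomega\|_\gamma
  \leq C \|f\|_{C^\beta} \|\bomega\|_\gamma.
  \]
  Likewise, $(f, \bomega) \mapsto \int_Q f \, \bomega$ is the only
  real-valued map that sends $(f, g \diff \calL)$ to $\int_Q fg$ for
  $g$ as in \textup{(A)} and is continuous along the sequences in
  \textup{(B)}.
\end{Theorem}

\begin{proof}
  \emph{Existence.} Bilinearity is clear from~\eqref{eq:def}. Since
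  $|B| \leq \|B\|$, inequality~\eqref{eq:rate} gives
  \begin{equation}
    \label{eq:norm}
    \|f \cdot \bomega - f w_n \diff \calL\| \leq C \, 2^{-n(\beta - s)}
    \|f\|_{C^\beta} \|\bomega\|_\gamma.
  \end{equation}
  So $f \cdot \bomega$ is a strong charge. For a cube, $\|K\|^s
  |K|^{1-s} = (2d)^s |K|^\gamma$, so~\eqref{eq:cube} is a special case
  of~\eqref{eq:bound}. In particular $f \cdot \bomega$ is
  $\gamma$-H\"older.

  \emph{Property} (A). If $\bomega = g \diff \calL$, then $w_n$ is
  obtained by averaging $g$ over the cubes of $\calC_n$. Thus $w_n \to
  g$ in $L^1$: this is clear for continuous $g$, and follows in
  general because averaging does not increase the $L^1$ norm. Hence
  $\int_B f w_n \to \int_B fg$.

  \emph{Property} (B). Let $R$ bound all the $\|f_p\|_{C^\beta}$ and
  $\|\bomega_p\|_\gamma$. As $f_p \to f$ uniformly and $\bomega_p(K)
  \to \bomega(K)$ for each dyadic cube, $R$ also bounds
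  $\|f\|_{C^\beta}$ and $\|\bomega\|_\gamma$. Denoting by $w_{p,n}$
  the dyadic densities of $\bomega_p$, we get from~\eqref{eq:norm}
  and~\eqref{eq:ratio}
  \[
  \|f_p \cdot \bomega_p - f \cdot \bomega\| \leq C R^2 \, 2^{-n(\beta -
    s)} + \|f_p w_{p,n} - f w_n\|_\infty.
  \]
  For fixed $n$, the last term tends to $0$ as $p \to \infty$, because
  $\calC_n$ is finite. Now let $n \to \infty$.

  \emph{Uniqueness.} By~\eqref{eq:mean}, the charges $1 \cdot \bomega$
  and $\bomega$ agree on dyadic cubes, so
  \begin{equation}
    \label{eq:one}
    1 \cdot \bomega = \bomega.
  \end{equation}
  Then~\eqref{eq:norm} shows that $\|w_n \diff \calL - \bomega\| \to
  0$; in particular, $\bomega$ is strong. In view
  of~\eqref{eq:bounded}, the sequence $(f, w_n \diff \calL)$ converges
  to $(f, \bomega)$ in the sense of (B). Any map satisfying (A) and
  (B) must therefore send $(f, \bomega)$ to $\lim_n f w_n \diff
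  \calL$. In the real-valued case, it must send it to $\lim_n \int_Q f
  w_n$.
\end{proof}

\subsection{Young--Loeve estimate and extension from dyadic cubes}
The next two corollaries recover \cite[Theorem~6]{Boua} and
\cite[Lemma~1 and Theorem~3]{Boua}. The bounds are stated there in
terms of the isoperimetric coefficient $\isop B = |B|^{(d-1)/d} /
\|B\|$. The two forms agree, since
\[
\|B\|^s |B|^{1-s} = \frac{|B|^\gamma}{(\isop B)^{d(1-\gamma)}}.
\]

\begin{Corollary}
  \label{cor:loeve}
  Let $f \in C^\beta(Q)$ and $\bomega \in \sch^\gamma(Q)$. If $x$ lies
  in the closure of $B \in \niceBV(Q)$, then
  \[
  \left| \int_B f \, \bomega - f(x) \bomega(B) \right| \leq C
  \Lip^\beta(f) \|\bomega\|_\gamma (\diam B)^\beta \, \|B\|^s
  |B|^{1-s}.
  \]
\end{Corollary}

\begin{proof}
  Apply~\eqref{eq:bound} to $f - f(x)$ and use~\eqref{eq:one}.
\end{proof}

\begin{Corollary}
  \label{cor:extension}
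  A function $\bomega$ as in~\ref{e:densities} extends to exactly one
  charge. The extension is strong and satisfies
  \[
  |\bomega(B)| \leq C \|\bomega\|_\gamma \|B\|^s |B|^{1-s} \leq C
  \|\bomega\|_\gamma \|B\|, \qquad B \in \niceBV(Q).
  \]
\end{Corollary}

\begin{proof}
  Take $f = 1$ and $\beta = (1+s)/2$ in
  Proposition~\ref{prop:main}. The function $1 \cdot \bomega$ extends
  $\bomega$ by~\eqref{eq:mean}, is a strong charge by~\eqref{eq:rate},
  and obeys the stated bounds by~\eqref{eq:bound}
  and~\eqref{eq:ratio}. Uniqueness follows from
  Lemma~\ref{lemma:dyadic}.
\end{proof}

\section{H\"older Differential Forms}
\label{sec:forms}

We finally prove \cite[Theorem~9]{Boua}, by an argument independent
of Section~\ref{sec:young}. Following the method of \cite{BrezNguy},
we mollify $g$ and treat the scale of mollification as an additional
variable.

\begin{Theorem}
  \label{thm:forms}
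  Let $\gamma_1, \dots, \gamma_d \in (0,1)$ have mean $\gamma >
  (d-1)/d$. Exactly one multilinear map
  \[
  \prod_{i=1}^d C^{\gamma_i}(Q) \to \sch^\gamma(Q), \qquad g \mapsto
  \diff g = \diff g_1 \wedge \cdots \wedge \diff g_d,
  \]
  has the following two properties.
  \begin{itemize}
  \item[(A)] $\diff g = \det Dg \diff \calL$ when $g$ is smooth.
  \item[(B)] If $g^{(p)} \to g$ uniformly and the
    $\Lip^{\gamma_i}(g^{(p)}_i)$ stay bounded, then $\|\diff g^{(p)} -
    \diff g\| \to 0$.
  \end{itemize}
  It satisfies $\|\diff g\|_\gamma \leq C \Lambda$, where $\Lambda =
  \prod_i \Lip^{\gamma_i}(g_i)$.
\end{Theorem}

\begin{proof}
  Extend $g$ to $\R^d$ by composing it with the nearest point
  projection onto $Q$. This operation is linear, and preserves
  supremum norms and H\"older constants. Fix a smooth $\rho \geq 0$ of
  integral $1$, supported in the unit ball. For $t > 0$, put $\rho_t =
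  t^{-d} \rho(\cdot / t)$ and $G(x,t) = (g * \rho_t)(x)$. If
  $\partial$ is any of $\partial_1, \dots, \partial_d, \partial_t$,
  the kernel $\partial \rho_t$ has integral $0$, has $L^1$ norm at
  most $C/t$, and is supported in the ball of radius $t$. Hence
  \begin{equation}
    \label{eq:moll}
    |\partial G_i(x,t)| = \left| \int \big( g_i(x-y) - g_i(x) \big) \,
    \partial \rho_t(y) \diff y \right| \leq C \Lip^{\gamma_i}(g_i) \,
    t^{\gamma_i - 1}.
  \end{equation}

  Let $J_t = \det(\partial_1 G, \dots, \partial_d G)(\cdot, t)$. Let
  $v_t$ be the field whose $j$-th component is the same determinant
  with $\partial_j G$ replaced by $\partial_t G$. Then
  \[
  \partial_t J_t = \diver v_t.
  \]
  Indeed, on expanding $\diver v_t$, the terms containing a column
  $\partial_j \partial_t G$ add up to $\partial_t J_t$. For $j \neq
  k$, the two terms containing $\partial_j \partial_k G$ differ by an
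  exchange of columns, and cancel.

  As $\sum_i (\gamma_i - 1) = -s$, inequality~\eqref{eq:moll} bounds
  both $\|J_t\|_\infty$ and $\|v_t\|_\infty$ by $C \Lambda
  t^{-s}$. By~\eqref{eq:div}, for $0 < t' < t$ and $B \in \niceBV(Q)$,
  \[
  \left| \int_B J_t - \int_B J_{t'} \right| = \left| \int_{t'}^t
  \left( \int_B \diver v_\tau \right) \diff \tau \right| \leq C
  \Lambda \, t^{1-s} \|B\|.
  \]
  So $\diff g(B) := \lim_{t \to 0} \int_B J_t$ exists and is
  multilinear in $g$. It defines a strong charge, because
  \begin{equation}
    \label{eq:rateJ}
    \|\diff g - J_t \diff \calL\| \leq C \Lambda \, t^{1-s}.
  \end{equation}
  For a dyadic cube $K$, taking $t$ equal to its side length gives
  \[
  |\diff g(K)| \leq C \Lambda \big( t^{-s} |K| + t^{1-s} \|K\| \big)
  \leq C \Lambda |K|^\gamma.
  \]

  If $g$ is smooth on $Q$, its extension is Lipschitz, and $J_t \to
  \det Dg$ boundedly in the interior of $Q$. This proves (A). In the
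  situation of (B), estimate~\eqref{eq:rateJ} holds for $g$ and all
  the $g^{(p)}$ with a common bound in place of $\Lambda$. For fixed
  $t$, the corresponding Jacobians $J_t^{(p)}$ converge uniformly to
  $J_t$. Letting $p \to \infty$ and then $t \to 0$ proves (B).
  Finally, the smooth maps $G(\cdot, t)$ converge uniformly to $g$,
  and their components have H\"older constants no larger than those
  of $g$. So (A) and (B) force $\diff g = \lim_{t \to 0} J_t \diff
  \calL$, which is uniqueness.
\end{proof}

If $f \in C^\beta(Q)$ and $\beta + \gamma_1 + \cdots + \gamma_d > d$,
the two theorems combine to give, for every $B \in \niceBV(Q)$,
\[
\int_B f \diff g_1 \wedge \cdots \wedge \diff g_d = \lim_{t \to 0}
\int_B f \det D(g * \rho_t).
\]
For $B = Q$, this is Z\"ust's integral. Indeed, the latter equals
$\int_Q f \det Dg$ for Lipschitz $g$, and is continuous under uniform
convergence with bounded H\"older constants \cite[Section~3]{Zust}.

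\end{document}
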